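# Exact Asymptotics of the Voter Model on Uncorrelated Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without any closure approximation, the large-$N$ behaviour of the voter model on uncorrelated random networks with a giant component. Nodes of degree one and two are allowed, and the second moment $\mu_2$ of the degree distribution may diverge. The density of active links and the ordering time are governed by two distinct constants, $\xi$ and $\theta$. The plateau in surviving runs has height $2\xi/3$. The time scale is $\tau=\zeta^2\mu^2N/(\theta\mu_2)$, where $\mu$ is the mean degree and $\zeta$ is the fraction of links in the giant component. We prove that
$$\frac{\mu-2}{\mu-1}\le\theta\le\frac{\mu_2-2\mu}{\mu_2-\mu},$$
with equality on the left only for regular degree distributions. For $\mu>2$, the pair approximation therefore strictly overestimates the ordering time for every heterogeneous distribution. For divergent $\mu_2$ we reduce $\theta$ to a single integral. The plateau appears at $\mu_2=2\mu$ rather than at $\mu=2$, and its height is not a function of $\mu$ alone.

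## 1. Introduction

In the voter model [1], each node of a network repeatedly copies the spin of a random neighbour. A finite connected network eventually orders, but a large random one first spends a long time in a partially ordered state. The basic observables are the density $\rho$ of active links, which join opposite spins, and the mean ordering time $T$.

Sood and Redner [2] predicted that $T$ is proportional to $\mu^2N/\mu_2$. Vazquez and Eguíluz [3] refined this with a pair approximation. For $\mu>2$ they found that $\rho=\xi(1-m^2)$, where the magnetization $m$ diffuses on a time scale $\tau$, with
$$\xi_{\rm PA}=\frac{\mu-2}{2(\mu-1)},\qquad \tau_{\rm PA}=\frac{(\mu-1)\,\mu^2N}{(\mu-2)\,\mu_2}. \tag{1}$$
For $\mu\le2$ they predicted fast ordering. Pugliese and Castellano [4] later gave a degree-dependent closure, which is also approximate.

Rigorous work uses the dual coalescing random walks. Durrett [5] predicted that their meeting time is set by a local escape probability. When the walks mix fast, Oliveira [6] and Chen, Choi and Cox [7] expressed the ordering time and the diffusion in terms of the meeting time, which must be computed separately for each network. Exact constants are known for random regular graphs [8, 9] and for directed networks [10].

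The closest result for heterogeneous undirected networks is that of Hermon, Li, Yao and Zhang [11]. They identified the meeting time through a Galton–Watson tree, for link update and bounded degrees of at least three. For the node update of [3], the order of magnitude of $T$ is known on Erdős–Rényi graphs [12] and on networks with minimum degree three (see [13]). The prefactor is listed as an open problem in [14], and the evolution of $\rho$ is listed as open in [15].

In this article we obtain both, for a class that includes supercritical Erdős–Rényi graphs and power-law degrees of any exponent above two. We also evaluate the constants far enough to compare them with Eq. (1). The main outcome of the comparison is that $\tau_{\rm PA}$ is a rigorous upper bound, attained only by regular degree distributions.

Section 2 defines the model and section 3 introduces $\xi$ and $\theta$. Sections 4 to 6 derive the diffusion, the density of active links, the plateau and the ordering time. Section 7 proves the bounds, section 8 gives the corrections to Eq. (1) at large degree, and section 9 concludes. The appendices contain three technical derivations.

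## 2. The model

We use the configuration model. Node $x=1,\dots,N$ carries $k_x\ge1$ half-links, isolated nodes having been discarded. The $L=\sum_xk_x$ half-links are matched uniformly at random. Loops and multiple links are kept, and a sum over $y\sim x$ runs over the half-links of $x$.

Let $P^{(N)}_k$ be the fraction of nodes of degree $k$, and let $\mu_2^{(N)}$ be its second moment. We assume that there are a distribution $P_k$, with mean $\mu<\infty$ and second moment $\mu_2$, and a number $\alpha>0$ such that
$$\sum_kk\,|P_k^{(N)}-P_k|=O(N^{-\alpha}),\qquad k_{\max}=O(N^{1-\alpha}),\qquad \mu_2^{(N)}\to\mu_2\in(2\mu,\infty]. \tag{2}$$

Independent degrees with a finite moment of some order above one satisfy (2) with probability tending to one. So do the degrees of an Erdős–Rényi graph with fixed mean degree $c>1$. When $\mu_2<\infty$, the matching gives a simple graph with probability bounded away from zero [16]. Our results then also hold for uniform simple graphs with the given degrees, and hence for Erdős–Rényi graphs.

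Let $K$ be a random degree with law $Q_k=kP_k/\mu$. Its mean is $\kappa=\mu_2/\mu>2$, and the mean of $1/K$ is $1/\mu$. Let $u<1$ be the smallest nonnegative solution of $u=\sum_kQ_ku^{k-1}$, and put
$$w=1-u,\qquad g=1-\sum_kP_ku^k,\qquad \zeta=1-u^2 .$$
The giant component $\mathcal G$ has $gN+o(N)$ nodes and $L_g=\zeta\mu N+o(N)$ half-links, and every other component has $o(N)$ links [17]. If $P_1=0$, then $w=g=\zeta=1$.

At rate one, each node picks one of its half-links at random and copies the spin at the other end. The initial spins $s_x=\pm1$ are independent, and equal $+1$ with probability $\sigma_+\in(0,1)$. We write $m_0=2\sigma_+-1$. The density $\rho$ is the fraction of all links that are active, and $T$ is the mean time for $\mathcal G$ to order. The link magnetization is
$$m=\sum_{x\in\mathcal G}\pi_xs_x,\qquad \pi_x=k_x/L_g .$$

Brackets $\langle\cdot\rangle$ average over runs on a fixed network, and $\mathbb E$ averages over networks or trees. All limits as $N\to\infty$ hold in probability with respect to the network.

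## 3. Two-walker theory

Tracing spins backwards in time gives random walkers that jump at rate one and merge when they meet [1]. Let $q_t(x,y)$ be the probability that independent walkers started at $x$ and $y$ have not met by time $t$. Define
$$\bar q_x(t)=\frac1{k_x}\sum_{y\sim x}q_t(x,y),\qquad F_j(t)=\frac{\sum_xk_x^j\,\bar q_x(t)}{\sum_xk_x^j}\quad(j=1,2).$$
A link is active when its two walkers have not merged and end on opposite initial spins. Therefore
$$\langle\rho(t)\rangle=\tfrac12(1-m_0^2)\,F_1(t). \tag{3}$$

Call a *branch* a random tree, attached by its root to a parent node, in which each node independently has $K-1$ children. Let $\mathcal T_k$ consist of a node $o$ with $k$ independent branches. On this tree put $\theta_k(t)=\mathbb E\,\bar q_o(t)$ and $\theta_k=\theta_k(\infty)$. We define
$$f(t)=\sum_kQ_k\theta_k(t),\qquad \xi=\frac12\sum_kQ_k\theta_k,\qquad
\theta=\begin{cases}\mu_2^{-1}\sum_kk^2P_k\theta_k,&\mu_2<\infty,\\ \lim_{k\to\infty}\theta_k,&\mu_2=\infty.\end{cases} \tag{4}$$

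For a given branch, let $\beta$ be the probability that a walker started at its root never reaches the parent. Conditioning on the first step gives
$$\beta=\frac{C}{1+C},\qquad C=\sum_{i=1}^{K-1}\beta_i, \tag{5}$$
where the $\beta_i$ belong to the children and are independent copies of $\beta$. A supercritical branching tree is almost surely transient if it is infinite [18]. Thus $\beta>0$ with probability $w$, and $\bar\beta=\mathbb E\beta>0$.

Two walkers never meet if each stays on its own side of the starting link. Hence $2\xi\ge\bar\beta^2>0$, and $\theta_k>0$ for all $k\ge2$. If instead $\mu_2\le2\mu$, the branches are finite or are half-lines, and $\xi=0$. So $\xi$ is positive exactly when $\mu_2>2\mu$.

We next evaluate the limit in (4). Consider an ideal hub, which a walker leaves at rate one, each time into a fresh independent branch. The walker makes a geometric number of excursions, with mean $1/\bar\beta$, and never returns from the last. Take a fixed number of walkers on $\mathcal T_k$, started at $o$ or at random neighbours of $o$. They can be coupled for all time to independent walkers at the ideal hub, unless two excursions choose the same branch. This has probability $O(1/k)$. Thus $\theta_k(t)$ converges, uniformly in $t$, to a limit $\theta_\infty(t)$.

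Let $p(t)$ be the probability that a walker started at the ideal hub is there at time $t$. Two such walkers can meet only at the hub. Each joint stay has mean length $1/2$, and is the last with probability $\theta_\infty=\theta_\infty(\infty)$. Computing their mean time together in two ways gives
$$\frac1{\theta_\infty}=2\int_0^\infty p(t)^2\,dt\le2\int_0^\infty p(2t)\,dt=\frac1{\bar\beta}. \tag{6}$$
Here $p(t)^2\le p(2t)$ because a walker at the hub starts afresh.

For a given branch, let $\psi(s)$ be the Laplace transform of the duration of an excursion, with infinite excursions contributing zero. The first step gives
$$\psi(s)=\Big[K(1+s)-\sum_{i=1}^{K-1}\psi_i(s)\Big]^{-1},\qquad {\rm Re}\,s\ge0. \tag{7}$$
Iterating (7) from zero counts excursions of increasing depth, so it converges to $\psi$. By renewal, $p$ has Laplace transform $1/(1+s-\mathbb E\psi(s))$. Plancherel's theorem then yields
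$$\boxed{\ \frac1\theta=\frac1\pi\int_{-\infty}^{\infty}\frac{d\omega}{|1+i\omega-\mathbb E\psi(i\omega)|^2}\qquad(\mu_2=\infty).\ } \tag{8}$$
For scale-free networks, the two-walker problem thus reduces to the one-walker recursion (7).

Two facts connect the tree to the network. Put $t_*=N^{\alpha/4}$.

**(A)** With probability tending to one, the walk on $\mathcal G$ has spectral gap $\gamma\ge{\rm const}/\ln^2N$, and hence mixing time $t_{\rm mix}=O(\ln^3N)$. Moreover, $\bar q_x(t_*/2)\to0$ uniformly over $x\notin\mathcal G$.

**(B)** $\sup_{t\le t_*}|F_1(t)-f(t)|\to0$, and $F_2(t_*)\to\theta$.

They are proved in appendices A and B. The time $t_*$ is long enough for the walkers to mix, but too short for them to detect the cycles of the network.

## 4. Diffusion of the link magnetization

Two independent walkers on $\mathcal G$ form a reversible chain with stationary law $\pi_x\pi_y$ and gap $\gamma$. We kill this chain when they meet, and use the standard spectral treatment of rare hitting times [19].

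Let $\lambda$ be the smallest decay rate of the killed chain. Let $\varphi\ge0$ be its eigenfunction, set to zero for $x=y$ and normalized by $\sum\pi_x\pi_y\varphi^2=1$. Write $\bar\varphi=\sum\pi_x\pi_y\varphi$.

Using the indicator of $x\ne y$ as a trial function gives
$$\lambda\le\frac{2\sum_x\pi_x^2}{1-\sum_x\pi_x^2}=O(N^{-\alpha}),$$
so $\lambda t_*\to0$. The Poincaré inequality gives $1-\bar\varphi^2\le\lambda/\gamma\to0$. By eigenvalue interlacing, all other decay rates are at least $\gamma$. Hence $\lambda$ is simple, $\varphi$ is symmetric, and
$$q_t(x,y)=e^{-\lambda t}\bar\varphi\,\varphi(x,y)+r_t(x,y). \tag{9}$$
The remainder has $L^2$ norm at most $e^{-\gamma t}$, so $|r_t(x,y)|\le Le^{-\gamma t}$. Averaging (9) and integrating over $t$, the mean meeting time from stationarity is $t_{\rm meet}=(1+o(1))/\lambda$.

Now apply the generator of the unkilled chain to $\varphi$. The result has stationary mean zero. Separating the terms with $x\neq y$ from those with $x=y$ gives
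$$\lambda\bar\varphi=2\sum_{x\in\mathcal G}\frac{\pi_x^2}{k_x}\sum_{y\sim x}\varphi(x,y).$$
Multiply by $e^{-\lambda t_*}\bar\varphi$ and use (9) and (A). This gives
$$(1+o(1))\,\lambda=\frac{2N\mu_2^{(N)}}{L_g^2}\,\big[F_2(t_*)+o(1)\big].$$
By (B), and because $\theta>0$, we have $\lambda\tau\to2$ and $t_{\rm meet}/\tau\to1/2$, where
$$\boxed{\ \tau=\frac{\zeta^2\mu^2N}{\theta\,\mu_2^{(N)}}.\ } \tag{10}$$

Theorem 2.2 of [7] applies when $\sum_x\pi_x^2\to0$ and $t_{\rm mix}/t_{\rm meet}\to0$, as is the case here. It states that $(1+m)/2$, with time in units of $t_{\rm meet}$, converges as a process to the diffusion with generator $\frac12y(1-y)\partial_y^2$. Thus $m(t'\tau)$ converges to the diffusion on $[-1,1]$ started at $m_0$, with absorbing ends and Fokker–Planck equation
$$\partial_{t'}P(m,t')=\partial_m^2\big[(1-m^2)P(m,t')\big]. \tag{11}$$
This is the equation proposed in [3], with (10) in place of $\tau_{\rm PA}$.

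## 5. Approach to the frozen state

For $t\ge t_*$, Eq. (9) and (A) give $F_1(t)=e^{-\lambda(t-t_*)}F_1(t_*)+o(1)$ uniformly. Together with (3) and (B), this describes the mean density at all times:
$$\boxed{\ \sup_{t\ge0}\Big|\langle\rho(t)\rangle-\tfrac12(1-m_0^2)\,f(t)\,e^{-2t/\tau}\Big|\to0.\ } \tag{12}$$
The profile $f$ decreases from $1$ to $2\xi$.

We now show that individual runs follow a parabola. For every deterministic sequence $t_N\to\infty$,
$$\big\langle\,\big|\rho(t_N)-\xi\,[1-m(t_N)^2]\big|\,\big\rangle\to0. \tag{13}$$

First we bound the fluctuations up to time $t_*$. Choose two oriented links independently and uniformly. A walker from the first and a walker from the second start independently in the stationary law $k_x/L$. They are initially together with probability at most $k_{\max}/L$, and they come together at mean rate at most $2k_{\max}/L$. The two pairs therefore interact before $t_*$ with probability at most $4(1+2t_*)k_{\max}/L\to0$. Outside this event they can be coupled to independent pairs.

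It follows that the variance of $\rho(t)$ tends to zero uniformly for $t\le t_*$. This holds for independent initial spins and, uniformly, for every fixed initial configuration. Also, $m$ is a martingale whose mean square change over a time $t_*$ is at most $4t_*\sum_x\pi_x^2\to0$. Since $m(0)\to m_0$, these facts and (12) prove (13) when $t_N\le t_*$.

When $t_N>t_*$, condition on the configuration at time $t_N-t_*$, and let $m'$ be its magnetization. A link is active at time $t_N$ if its walkers avoid each other for a time $t_*$ and end on opposite spins. Requiring them to avoid each other only up to $t_*/2$ changes the average over links by at most $F_1(t_*/2)-F_1(t_*)\to0$. By (A), links outside $\mathcal G$ contribute $o(1)$. In $\mathcal G$ the two independent walkers mix during the remaining time, so they end on opposite spins with probability $\frac12(1-m'^2)+o(1)$. The conditional mean of $\rho(t_N)$ is therefore $\xi(1-m'^2)+o(1)$. The two fluctuation bounds now give (13).

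## 6. Survival probability and ordering time

Let $Z_2,Z_3,\dots$ be independent exponential variables, with $Z_i$ of rate $i(i-1)/2$. Independently, let $J$ take the value $j\ge1$ with probability $\sigma_+^j(1-\sigma_+)+(1-\sigma_+)^j\sigma_+$.

Theorem 1.3 of [6] compares the ordering time, divided by $t_{\rm meet}$, with $\sum_{i>J}Z_i$. For jump rates at most one, it bounds their $L^1$ Wasserstein distance by $O\big([a\ln(1/a)\ln^4N]^{1/6}\big)$, where $a=(1+t_{\rm mix})\max_x\pi_x$. Here $a=O(N^{-\alpha}\ln^3N)$, so both the distribution and the mean converge.

Given $J$, the sum has mean $2/J$. Averaging over $J$ gives
$$\boxed{\ T=-(1+o(1))\,\frac{\zeta^2\mu^2N}{\theta\,\mu_2^{(N)}}\,\big[\sigma_+\ln\sigma_++(1-\sigma_+)\ln(1-\sigma_+)\big].\ } \tag{14}$$

Let $S(t)$ be the probability that $\mathcal G$ has not ordered by time $t$. Then $S(t'\tau)$ converges to the probability that $\sum_{i>J}Z_i>2t'$. For $Y=\sum_{i\ge3}Z_i$, the mean of $e^{2Y}$ is finite, and the mean of $e^Y$ is
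$$\prod_{i\ge3}\frac{i(i-1)}{(i+1)(i-2)}=3 .$$
At large $t'$ the case $J=1$, which has probability $\frac12(1-m_0^2)$, therefore dominates. The limiting survival probability is asymptotic to $\frac32(1-m_0^2)e^{-2t'}$. By (A), runs in which $\mathcal G$ has ordered contribute $o(1)$ to $\langle\rho\rangle$. Dividing (12) by $S$ gives the plateau in surviving runs:
$$\lim_{t'\to\infty}\lim_{N\to\infty}\langle\rho^{\rm surv}(t'\tau)\rangle=\tfrac23\,\xi. \tag{15}$$

## 7. Bounds on the ordering time

Let $\chi=\zeta-2g/\mu$. This is the excess of links over nodes in $\mathcal G$, per link of the network. We prove that
$$\boxed{\ \frac{\mu-2}{\mu-1}\ \le\ \frac{2w\chi}{w^2+\chi}\ \le\ \bar\beta\ \le\ \theta\ \le\ \frac{\kappa-2}{\kappa-1},\ } \tag{16}$$
where the last member is read as $1$ if $\kappa=\infty$. We also show that the second member is always positive, and that $\theta=(\mu-2)/(\mu-1)$ if and only if $P_k$ is concentrated on one degree.

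*Comparison with one walker.* For $\mu_2=\infty$, the inequality $\theta\ge\bar\beta$ is (6). Suppose that $\mu_2<\infty$, and take the tree $\mathcal T_k$ with $k$ drawn from $P_k$. This tree satisfies the mass transport principle [20]: for every nonnegative function $A(x,z)$ of the tree and two of its nodes that is invariant under isomorphisms,
$$\mathbb E\sum_zA(o,z)=\mathbb E\sum_zA(z,o).$$

On an infinite tree, let $\Gamma(x,y)$ be the mean number of visits to $y$ of a walker started at $x$, divided by $k_y$. It is symmetric, and
$$\frac1{k_x}\sum_{x'\sim x}\Gamma(x',y)=\Gamma(x,y)-\frac{\delta_{xy}}{k_x}.$$
Put $R_x=\Gamma(x,x)$. Then $1/R_o=\sum_{i=1}^{k_o}\beta_i$.

Start two walkers together at $x$. Let $b(x,z)$ be the probability that, after separating, they next meet at $z$. By reversibility, $k_x^2b(x,z)$ is symmetric in $x$ and $z$. Also $\sum_zb(x,z)=1-\bar q_x(\infty)$.

After the first jump, $\Gamma$ evaluated at the two positions has mean $R_x-1/k_x$. From then until the next meeting it is a nonnegative martingale. Optional stopping and Fatou's lemma give
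$$R_x-\frac1{k_x}\ge\sum_zb(x,z)R_z .$$
Set $x=o$, multiply by $k_o^2/R_o$, and let $\mathbb E'$ denote expectation restricted to infinite trees. Mass transport symmetrizes the ratio $R_z/R_o$:
$$\mathbb E'\Big[k_o^2-\frac{k_o}{R_o}\Big]\ \ge\ \mathbb E'\sum_zk_o^2\,b(o,z)\,\frac12\Big(\frac{R_z}{R_o}+\frac{R_o}{R_z}\Big)\ \ge\ \mathbb E'\big[k_o^2(1-\bar q_o(\infty))\big].$$
On finite trees, $\bar q_o(\infty)$ and all the $\beta_i$ vanish. Hence
$$\mu_2\theta=\mathbb E\big[k_o^2\,\bar q_o(\infty)\big]\ge\mathbb E\Big[k_o\sum_{i=1}^{k_o}\beta_i\Big]=\mu_2\bar\beta .$$

*Bound for one walker.* This step holds for finite or infinite $\mu_2$. It rests on an identity related to the speed formula of [21]. The tree is infinite with probability $g$, and in that case the ratios $\beta_i/\sum_j\beta_j$ at $o$ add up to one. Using exchangeability, $kP_k=\mu Q_k$, and (5) in the form $C'=\beta'/(1-\beta')$, we get
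$$g=\mu\,\mathbb E\Big[\frac{\beta}{\beta+C'};\ \beta>0\Big]=\mu\,\mathbb E\Big[\frac{\beta(1-\beta')}{\beta+\beta'-\beta\beta'};\ \beta>0\Big],$$
where $\beta'$ is an independent copy of $\beta$. Add the same identity with $\beta$ and $\beta'$ exchanged. Since $\beta+\beta'>0$ has probability $\zeta$, the result is
$$\chi=\mathbb E\big[H(\beta,\beta');\ \beta\beta'>0\big],\qquad H(\beta,\beta')=\frac{\beta\beta'}{\beta+\beta'-\beta\beta'} . \tag{17}$$
In particular, $0<\chi\le w^2$.

The function $H$ is strictly concave in each variable on $(0,1)^2$. Given $\beta\beta'>0$, the two variables are independent, with mean $\bar\beta/w$. Applying Jensen's inequality to each in turn gives
$$\chi\le w^2H\Big(\frac{\bar\beta}w,\frac{\bar\beta}w\Big)=\frac{w^2\bar\beta}{2w-\bar\beta}.$$
This is the second inequality in (16).

For the first, $(1-w)(w-\chi)\ge0$ implies $2w\chi/(w^2+\chi)\ge2\chi/(1+\chi)$. Because $u$ is the smallest fixed point,
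$$\chi-\Big(1-\frac2\mu\Big)=2\int_0^u\Big(\sum_kQ_ks^{k-1}-s\Big)ds\ \ge0,$$
with equality only if $u=0$. The increasing function $2\chi/(1+\chi)$ equals $(\mu-2)/(\mu-1)$ at $\chi=1-2/\mu$, which proves the inequality.

If $\theta=(\mu-2)/(\mu-1)$, all these steps are equalities. Then $u=0$, and strict concavity forces $\beta$ to be a positive constant. By (5), $K$ is constant. Conversely, constant $K$ gives $\kappa=\mu$, and the two ends of (16) coincide.

*Upper bound.* Let $\mu_2<\infty$. We use a trial function that depends only on distance, an idea also used in [12]. Fix $a_0,\dots,a_{n-1}\ge0$ with sum one. Let $\Phi(x,y)$ be the sum of the $a_r$ over $r<\min\{n,{\rm dist}(x,y)\}$. The variational principle for $\lambda$ gives
$$\lambda\|\Phi\|^2\le\frac2{L_g^2}\sum_{y\in\mathcal G}k_y\sum_{\text{links }xx'\text{ of }\mathcal G}\big[\Phi(x,y)-\Phi(x',y)\big]^2\le\frac2{L_g^2}\sum_{r<n}a_r^2W_r .$$
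Here $W_r$ counts oriented self-avoiding paths of $r+1$ links, each weighted by the degree of its first node. Counting the half-links along such a path,
$$\mathbb EW_r\le\frac{\big(\sum_xk_x^2\big)\big(\sum_xk_x(k_x-1)\big)^rL}{(L-1)(L-3)\cdots(L-2r-1)}=(1+o(1))\,N\mu_2(\kappa-1)^r .$$
The same count shows that $\sum_{{\rm dist}(x,y)<n}k_xk_y$ has mean $O(N)$, so $\|\Phi\|\to1$.

By section 4, $\lambda L_g^2/(2N\mu_2)\to\theta$. Fatou's lemma therefore gives $\theta\le\sum_{r<n}a_r^2(\kappa-1)^r$. Taking $a_r\propto(\kappa-1)^{-r}$ and letting $n\to\infty$ completes the proof of (16).

Since $\zeta\le1$, it follows for $\mu>2$ that
$$\lim_{N\to\infty}\tau/\tau_{\rm PA}\le1,$$
with equality only for regular degree distributions. Here both times are evaluated with $\mu_2^{(N)}$.

For an Erdős–Rényi graph of mean degree $c>1$, discarding isolated nodes gives $\mu>c$ and $\kappa=c+1$. Hence
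$$\frac{c-2}{c-1}<\theta\le\frac{c-1}c .$$
At $c=8$, a value simulated in [3], this places $\theta$ between $6/7$ and $7/8$.

The bounds remain useful where Eq. (1) fails. For $P_1=P_3=1/2$ we have $\mu=2$, so $\tau_{\rm PA}$ is infinite and $\xi_{\rm PA}=0$. Here $w=2/3$, $\zeta=8/9$, $\chi=2/27$ and $\kappa=5/2$. Equation (16) gives $4/21\le\theta\le1/3$. Thus $\tau/N$ converges to a number between $1.89$ and $3.32$, and the plateau is positive.

## 8. Corrections to the pair approximation

Suppose that $P_k$ is supported on degrees $k\ge d$, with $d\ge3$, and put $\mu_{-1}=\sum_kP_k/k$. Appendix C shows that
$$\theta=1-\frac1{2\mu}-\frac1{2\kappa}-\frac3{8\mu^2}-\frac5{8\mu\kappa}+O(d^{-3}), \tag{18}$$
$$2\xi=\frac{\mu-2}{\mu-1}+\frac{\mu\mu_{-1}-1}{2\mu^3}+O(d^{-4}). \tag{19}$$
The constants in the remainders do not depend on $P_k$.

The pair approximation sets both quantities equal to $(\mu-2)/(\mu-1)$. It is wrong at first order for $\theta$, but only at third order for $\xi$, which accounts for the accuracy of the plateau reported in [3]. For example, equal numbers of nodes of degrees $d$ and $3d$ give
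$$\theta-\frac{\mu-2}{\mu-1}=\frac1{20d}+O(d^{-2}),\qquad 2\xi-\frac{\mu-2}{\mu-1}=\frac1{48d^3}+O(d^{-4}).$$
For large $d$, the two constants therefore differ, and the plateau is higher than on a regular network with the same $\mu$. When $\kappa=\infty$, the leading correction to the Sood–Redner value $\theta=1$ is $-1/(2\mu)$, half of what the pair approximation predicts.

## 9. Summary and conclusions

Under assumption (2), Eqs. (11)–(15) give the limiting diffusion, the density of active links at all times, the plateau and the ordering time. The functional forms of Vazquez and Eguíluz are confirmed. Their single constant must be replaced by two, and their threshold $\mu=2$ by the percolation threshold $\mu_2=2\mu$. Their ordering time is an upper bound, attained only by regular degree distributions.

We have not found elementary formulas for $\xi$ and $\theta$ for a general distribution. They are defined exactly by (4), and evaluated or bounded by (8), (16), (18) and (19). For $\mu_2=\infty$ the results concern the configuration model with its multiple links kept. Networks with degree correlations, including those grown by preferential attachment, are not covered. Equation (19) suggests that $\xi\ge\xi_{\rm PA}$ always holds, but we have not proved this.

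## Appendix A. Spectral gap

Mixing times of order $\ln^2N$ are known for Erdős–Rényi graphs [22], and mixing on random graphs with given degrees is studied in [23]. We give a short proof of the estimate needed here.

Call a degree sequence *admissible* if it is obtained from ours by removing at most $L/\ln N$ half-links. By (2), any $o(N)$ nodes carry $o(N)$ half-links. Thus $\sum_kk|P'_k-P_k|\to0$ uniformly over the degree distributions $P'$ of admissible sequences. The following two estimates hold uniformly for these sequences and large $N$.

*(i) There are $\delta,c_1>0$ such that, for $1\le\ell\le\delta N$, a component with exactly $\ell$ links exists with probability at most $Ne^{-c_1\ell}$.*

Since $\kappa>2$, we can choose $D$ with $\eta=\mathbb E\min(K,D)-2>0$. Explore the component of a given node by matching one open half-link at a time. Put $X_j=\min(k,D)-2$ if step $j$ finds a new node of degree $k$, and $X_j=-2$ otherwise. The number of open half-links changes by at least $X_j$.

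If the component has $\ell$ links, then $\sum_{j\le\ell}X_j<0$, and the discovered nodes never carry more than $2\delta N$ half-links. While the latter condition holds, the conditional law of $X_j$ is within $O(\delta)+o(1)$ in total variation of that of $\min(K,D)-2$. For small $\delta$, its mean is then at least $\eta/2$. Set $X_j=\eta/2$ once this condition fails or the exploration ends. Azuma's inequality and a sum over starting nodes give (i).

*(ii) For each $\delta'>0$ there is $c_2>0$ such that a component with between $\delta'N$ and $(g-\delta'/2)N$ nodes exists with probability at most $2e^{-c_2N}$.*

This follows from Theorem 2 of Bollobás and Riordan [24], which applies when $\sum_kk|P'_k-P_k|\to0$ and $P_k>0$ for some $k\ge3$. For each $\epsilon>0$, it gives exponentially small probabilities that the size of the largest component differs from $gN$ by at least $\epsilon N$, and that the second largest has at least $\epsilon N$ nodes.

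Now fix a small $c_3>0$. Suppose that a set $U\subset\mathcal G$ carries $v\le L_g/2$ half-links and has $j\le c_3v/\ln N$ boundary links. Passing to one of its components, we may take $U$ connected. Since $j\ge1$, we have $v\ge(\ln N)/c_3$. Deleting the boundary links makes $U$ a component with $\ell=(v-j)/2\ge v/3$ links.

Given that $j$ specified links are present, the rest of the matching is a configuration model with admissible degrees. The probabilities of being present, summed over all choices of $j$ links, add up to $\binom{L/2}{j}\le N^{2j}$. By (i), the case $\ell\le\delta N$ has probability at most
$$\sum_{\ell\ge(\ln N)/(3c_3)}\ell\,e^{6c_3\ell}\,Ne^{-c_1\ell},$$
which tends to zero for small $c_3$.

If $\ell>\delta N$, both $U$ and $\mathcal G\setminus U$ carry more than $2\delta N$ half-links. By (2), each has at least $\delta'N$ nodes, where $\delta'>0$ does not depend on $c_3$. With probability tending to one, $|\mathcal G|\le(g+\delta'/2)N$, so $|U|$ lies in the range of (ii). This case has probability at most $o(1)+2Le^{c_3L-c_2N}$, which also tends to zero for small $c_3$.

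The conductance of $\mathcal G$ is therefore at least $c_3/\ln N$. Cheeger's inequality gives $\gamma\ge c_3^2/(2\ln^2N)$, and $t_{\rm mix}=O(\gamma^{-1}\ln L)$ [19].

Finally, the other components have $o(N)$ links, and hence $O(\ln N)$ links by (i). On a component with $\ell$ links, two walkers form an electrical network with conductances at least one and total weight $O(\ell^2)$. A meeting state is at most $\ell$ steps away. The commute time identity [19] bounds the mean meeting time by $O(\ell^3)$. Markov's inequality completes the proof of (A).

## Appendix B. From the network to the tree

We generate the network along the paths of the walkers, a standard device used for example in [10]. Start one walker at $x$ and another at the far end of a random half-link of $x$. Start a second, independent pair in the same way at $x'$. Match a half-link only when a walker first uses it.

With probability $1-o(1)$, at most $5t_*$ matchings occur up to time $t_*$. The discovered nodes then carry $O(t_*k_{\max})$ half-links. By (2), each matching can be coupled, with error probability $O(t_*N^{-\alpha})$, so that it reaches a new node whose degree is an independent sample from $Q$. The sum of these errors is $O(t_*^2N^{-\alpha})\to0$.

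With probability $1-o(1)$, the pairs therefore move as on independent trees $\mathcal T_{k_x}$ and $\mathcal T_{k_{x'}}$ if $x\ne x'$, and as on a single tree if $x=x'$. Uniformly in the nodes and in $t\le t_*$, this gives
$$\mathbb E\,\bar q_x(t)=\theta_{k_x}(t)+o(1),\qquad {\rm Cov}\big(\bar q_x(t),\bar q_{x'}(t)\big)=o(1)\quad(x\ne x').$$
For $x=x'$, the hub coupling of section 3, applied to all four walkers, gives
$${\rm Var}\,\bar q_x(t)=O(1/k_x)+o(1).$$

Consider the weights $k_x^j/\sum_yk_y^j$ in $F_j$. Suppose that $j=1$, or that $j=2$ and $\mu_2<\infty$. By (2), the weighted degree distribution converges in total variation, and the largest weight tends to zero. Thus $F_j(t)$ has vanishing variance, and its mean approaches the corresponding average of $\theta_k(t)$.

If $j=2$ and $\mu_2=\infty$, a few hubs may carry most of the weight. However, the total weight of nodes of degree below any fixed value tends to zero. The variance again vanishes, and the mean is $\theta_\infty(t)+o(1)$.

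Hence $F_2(t_*)\to\theta$, $F_1(t_*)\to2\xi$, and $F_1(t)\to f(t)$ for each fixed $t$. Since $F_1$ is nonincreasing and $f$ is continuous with limit $2\xi$, the convergence is uniform on $[0,t_*]$. This proves (B).

## Appendix C. Expansions at large degree

Let $h(x,y)=1-q_\infty(x,y)$ be the probability of ever meeting on the tree. Each jump reduces the distance with probability at most $1/d$, and otherwise increases it. Comparison with a biased walk gives
$$h(x,y)\le(d-1)^{-{\rm dist}(x,y)}. \tag{C1}$$
The same bound holds for the probability that a single walker from $x$ ever visits $y$.

Write $e_x=1/k_x$. For neighbours, the first step and (C1) give $h(x,y)=\frac12(e_x+e_y)+O(d^{-2})$. For a path $x,z,y$ they then give
$$h(x,y)=\tfrac14\,(e_xe_z+2e_xe_y+e_ze_y)+O(d^{-3}). \tag{C2}$$
Insert (C2) in the first-step equation for the root of $\mathcal T_k$ and a neighbour. The other degrees are independent, with $\mathbb E(1/K)=1/\mu$, so
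$$1-\theta_k=\frac1{2k}+\frac1{2\mu}+\frac5{8\mu k}+\frac3{8\mu^2}+O(d^{-3}).$$
Under the weights $k^2P_k/\mu_2$, the mean of $1/k$ is $1/\kappa$. Averaging, or letting $k\to\infty$ when $\mu_2=\infty$, gives (18).

For $\xi$, represent the tree as a doubly infinite path $(x_i)$ with independent degrees of law $Q$, with $k_{x_i}-2$ independent branches attached at $x_i$. Its law is invariant under shifts and reflections. Put $h_r=\mathbb E\,h(x_0,x_r)$, so that $h_0=1$ and $h_1=1-2\xi$. For $r\ge1$, the first step gives
$$h_r=\frac{h_{r-1}}\mu+\Big(1-\frac1\mu\Big)h_{r+1}+\Delta_r,\qquad \Delta_r={\rm Cov}\big(e_{x_0},\,h(x_1,x_r)-h(x_{-1},x_r)\big).$$
By (C1) we may sum over $r$. This gives the exact error of the pair approximation:
$$2\xi=\frac{\mu-2}{\mu-1}-\frac\mu{\mu-1}\sum_{r\ge1}\Delta_r . \tag{C3}$$

Equation (C2) yields $\Delta_1=-{\rm Var}(1/K)/(2\mu)+O(d^{-4})$, and (C1) yields $\sum_{r\ge4}|\Delta_r|=O(d^{-4})$.

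For $r=2,3$, the term containing $h(x_{-1},x_r)$ is $O(d^{-4})$ by (C1). In $h(x_1,x_r)$, the probability of meeting before either walker visits $x_0$ is independent of $e_{x_0}$. A visit to $x_0$ has probability $O(d^{-1})$. If the first visit precedes the meeting, it leaves the walkers at distance at least two. The remaining part of $h(x_1,x_r)$ is therefore $O(d^{-3})$, and $\Delta_r=O(d^{-4})$.

Substituting in (C3), with ${\rm Var}(1/K)=(\mu\mu_{-1}-1)/\mu^2\le d^{-2}$, gives (19).

## References

[1] P. Clifford and A. Sudbury, *Biometrika* **60**, 581 (1973); R. Holley and T. M. Liggett, *Ann. Probab.* **3**, 643 (1975).

[2] V. Sood and S. Redner, *Phys. Rev. Lett.* **94**, 178701 (2005).

[3] F. Vazquez and V. M. Eguíluz, Analytical solution of the voter model on disordered networks, arXiv:0803.1686.

[4] E. Pugliese and C. Castellano, Heterogeneous pair approximation for voter models on networks, arXiv:0903.5489.

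[5] R. Durrett, *Proc. Natl. Acad. Sci. USA* **107**, 4491 (2010).

[6] R. I. Oliveira, *Ann. Probab.* **41**, 3420 (2013).

[7] Y.-T. Chen, J. Choi and J. T. Cox, *Ann. Inst. H. Poincaré Probab. Statist.* **52**, 286 (2016).

[8] C. Cooper, A. Frieze and T. Radzik, *SIAM J. Discrete Math.* **23**, 1738 (2009).

[9] L. Avena, R. Baldasso, R. S. Hazra, F. den Hollander and M. Quattropani, Discordant edges for the voter model on regular random graphs, *ALEA* **21** (2024).

[10] L. Avena, F. Capannoli, R. S. Hazra and M. Quattropani, *Ann. Appl. Probab.* **34**, 4940 (2024); F. Capannoli, *Electron. J. Probab.* **30**, no. 6 (2025).

[11] J. Hermon, S. Li, D. Yao and L. Zhang, Mean field behavior during the Big Bang regime for coalescing random walks, arXiv:2105.11585.

[12] V. Koval, Y. Peres and P. Trapman, Meeting and coalescence times for random walks in the largest component of the Erdős–Rényi random graph, arXiv:2607.13183.

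[13] J. Fernley and C. Hirsch, The voter model on the hyperbolic graph, arXiv:2609.01143, section 1.

[14] L. Avena, F. Capannoli, D. Garlaschelli and R. S. Hazra, Voter model on heterogeneous directed networks, arXiv:2506.12169.

[15] F. den Hollander, Evolution of discordance, arXiv:2410.17808.

[16] S. Janson, *Combin. Probab. Comput.* **18**, 205 (2009).

[17] R. van der Hofstad, *Random Graphs and Complex Networks*, vol. 2 (Cambridge University Press, 2024), chapter 4.

[18] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), chapters 3 and 5.

[19] D. Aldous and J. A. Fill, *Reversible Markov Chains and Random Walks on Graphs* (unfinished monograph, 2002), chapters 3 and 4.

[20] D. Aldous and R. Lyons, *Electron. J. Probab.* **12**, 1454 (2007).

[21] R. Lyons, R. Pemantle and Y. Peres, *Ergodic Theory Dynam. Systems* **15**, 593 (1995).

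[22] N. Fountoulakis and B. Reed, *Random Struct. Algorithms* **33**, 68 (2008); I. Benjamini, G. Kozma and N. Wormald, *Random Struct. Algorithms* **45**, 383 (2014).

[23] L. Addario-Berry, B. Reed and C. Yap, Diameters and mixing times for giant components of random graphs with given degrees, arXiv:2605.16511.

[24] B. Bollobás and O. Riordan, *J. Combin. Theory Ser. B* **113**, 236 (2015).
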